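# A short proof of well-posedness and Hadamard differentiability for hysteresis–reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Münch proved that a semilinear parabolic system with a scalar stop operator is globally well posed and that its solution operator is Hadamard directionally differentiable. We give a short proof of both results, at full strength and in any Banach space. Unlike the original proof, ours does not import the differentiability of the stop. We derive it from one inequality, which shows that the stop is a difference of convex functions. The rest follows from one local contraction estimate on the whole time interval.

## 1. The theorem

We study

$$
\dot y+Ay=F[y]+u\quad\text{on }(0,T),\qquad y(0)=0,\qquad F[y](t)=f\big(y(t),\mathcal W[Sy](t)\big). \tag{1}
$$

**The linear part.** Let $-A$ generate an analytic $C_0$-semigroup on a real Banach space $X$. Fix $0<\alpha<1$ and let $E=X^\alpha$ be the fractional power space. Then [12, Theorem 1.4.3]

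$$
\|e^{-tA}\|_{\mathcal L(X,E)}\le c\,t^{-\alpha}\qquad(0<t\le T). \tag{2}
$$

Write $\mathcal C=C([0,T];E)$, $L^q=L^q(0,T;X)$, and

$$
(Kg)(t)=\int_0^t e^{-rA}g(t-r)\,dr .
$$

For $q>1/(1-\alpha)$, the operator $K:L^q\to\mathcal C$ is bounded. This follows from (2), Hölder's inequality and the continuity of translations.

For $1<s<\infty$, let

$$
Y_s=\{y\in W^{1,s}(0,T;X)\cap L^s(0,T;\operatorname{dom}A):y(0)=0\}.
$$

The operator $A$ has *maximal $L^s$-regularity* if $\frac d{dt}+A:Y_s\to L^s$ is an isomorphism. Its inverse is then $K$.

**The stop.** Fix $a<b$ and $z_0\in[a,b]$. For absolutely continuous $v$, the stop $z=\mathcal W[v]$ is the unique absolutely continuous function $z:[0,T]\to[a,b]$ with $z(0)=z_0$ such that, almost everywhere,

$$
(\dot v-\dot z)(z-\xi)\ge0\qquad\text{for all }\xi\in[a,b]. \tag{3}
$$

It is extended to $C[0,T]$ by continuity, using the classical estimate [18, Chapter III]

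$$
|\mathcal W[v](t)-\mathcal W[w](t)|\le2\max_{[0,t]}|v-w|. \tag{4}
$$

**The nonlinearity.** Let $S\in X^*$ and $f:E\times\mathbb R\to X$. We assume:

- every point of $E$ has a neighbourhood $U$ such that $f$ is Lipschitz on $U\times\mathbb R$;
- $\|f(\eta,z)\|_X\le M_0(1+\|\eta\|_E+|z|)$ for some constant $M_0$.

We do not assume that $f$ is Lipschitz on bounded sets. A *mild solution* of (1) is a function $y\in\mathcal C$ with $y=K(F[y]+u)$.

**Derivatives.** A map $\Phi$ is *directionally differentiable* at $x$ if the limit
$$\Phi'[x;k]=\lim_{\lambda\downarrow0}\frac{\Phi(x+\lambda k)-\Phi(x)}{\lambda}$$
exists for every $k$. It is *Hadamard* directionally differentiable if, moreover,

$$
\Phi(x+\lambda k+o(\lambda))=\Phi(x)+\lambda\Phi'[x;k]+o(\lambda)\qquad(\lambda\downarrow0). \tag{5}
$$

If $\Phi$ is directionally differentiable at $x$ and Lipschitz near $x$, then (5) is automatic, and $\Phi'[x;\cdot]$ is globally Lipschitz with the same constant. Both facts follow by applying the Lipschitz bound to difference quotients.

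**Theorem.** *Let $1/(1-\alpha)<q\le\infty$.*

**(a)** *For every $u\in L^q$, problem (1) has a unique mild solution $G(u)$. The map $G:L^q\to\mathcal C$ is locally Lipschitz, and $\|G(u)\|_{\mathcal C}\le C(1+\|u\|_{L^q})$ with $C$ independent of $u$.*

**(b)** *If $f$ is directionally differentiable, then $G:L^q\to\mathcal C$ is Hadamard directionally differentiable. With $y=G(u)$, the derivative $\zeta=G'[u;h]$ is the unique mild solution in $\mathcal C$ of*

$$
\dot\zeta+A\zeta=F'[y;\zeta]+h,\qquad\zeta(0)=0,
$$

*where*

$$
F'[y;\zeta](t)=f'\big[\big(y(t),\mathcal W[Sy](t)\big);\big(\zeta(t),\mathcal W'[Sy;S\zeta](t)\big)\big]. \tag{6}
$$

*The map $h\mapsto G'[u;h]$ is Lipschitz, with a constant that depends on $u$ only through $y$.*

**(c)** *Let $1<s<\infty$ and $s\le q$, and suppose that $A$ has maximal $L^s$-regularity. Then (a) and (b) also hold for $G:L^q\to Y_s$, and $G(u)$ is the only solution of (1) in $Y_s$.*

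This contains both main results of Münch [15, Theorems 3.1 and 4.7]. There $X=\mathbb W^{-1,p}_{\Gamma_D}(\Omega)$, and $A=A_p$ is a diffusion operator with mixed boundary conditions. Under his assumptions on $\Omega$ and $p$, the operator $-A_p$ generates an analytic semigroup [10, Theorem 5.12], and $A_p$ has maximal $L^s$-regularity for all $1<s<\infty$ [1, Theorem 11.5]. These linear facts are also quoted in [15]. We need them only to see that his setting is a special case of ours.

Part (b) is stated in [15] for $q<\infty$. The statement there has $y(t)$ in place of $\zeta(t)$ in (6). This is a misprint, and the proof there uses (6).

## 2. Previous proofs and what is new

The only proof of the theorem known to me is Münch's. It adapts the treatment of the equation without hysteresis by Meyer and Susu [14], and the result is applied to optimal control in [16].

That proof imports the directional differentiability of the stop from Brokate and Krejčí [6]. They represent the play $v-\mathcal W[v]$ locally as a finite composition of operators built from running maxima, and differentiate each factor. Brokate [4] obtains stronger derivatives by the same method. For one-sided parabolic obstacle problems, Christof [8] derives differentiability from pointwise convexity. Blomeyer and Christof [3] reach the two-sided parabolic case through a fixed-point equation for the multipliers.

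The present proof differs from Münch's as follows.

| Task | In [15] | Here |
|---|---|---|
| Differentiating the stop | Imported from [6], after reduction to a symmetric interval | Proved from one inequality |
| Global existence | Short-time existence, then continuation | One argument, using that the range of $\mathrm{id}-KF$ is open |
| Growth and Lipschitz bounds | Monotonicity of a singular integral, a singular Gronwall lemma, an exit-time argument | Absorption in a weighted norm |
| Linearised equation | Induction over subintervals with growing balls, then Gronwall | The derivative of a contraction is a contraction |
| Convergence of difference quotients | A further Gronwall argument | Apply the locally Lipschitz inverse of $\mathrm{id}-KF$ |

The main new step is Lemma 1. The stop is neither convex nor concave, but it becomes convex when the total variation of the play is added. The proof works directly with (3) and needs no partition of the time interval, local representation or chain rule. The second simplification is to invert $\mathrm{id}-KF$ on all of $\mathcal C$, so that the equation and its memory are never restarted at an intermediate time.

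Several ingredients are known. The minimal variation property of the play and its decomposition into upward and downward truncated variations are studied in [9, 13]. A decomposition into convex functionals is implicit in those formulas, but I have not seen it used to prove differentiability. Inequality (7) below is a variant of Hilpert's inequality [11]. Exponential weights go back to Bielecki [2]. Szafraniec [17] has recently combined them with Gronwall's lemma for sensitivity problems whose memory term is Lipschitz with respect to the $L^1$ norm in time, a condition that the stop does not satisfy.

Apart from elementary analysis, the proof below uses only (2), (3), (4) and Banach's fixed point theorem.

## 3. The stop is a difference of convex functions

**Lemma 1.** *Let $v,k\in C[0,T]$ and $t\in[0,T]$. Then $\lambda\mapsto\mathcal W[v+\lambda k](t)$ is a difference of two finite convex functions on $\mathbb R$. In particular, it has a right derivative at $0$, denoted by $\mathcal W'[v;k](t)$.*

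*Proof.* For absolutely continuous $w$, put $p=p_w=w-\mathcal W[w]$ and $V(w)=\int_0^t|\dot p|$. Let $\phi$ be absolutely continuous with $a\le w-\phi\le b$. Taking $\xi=w-\phi$ in (3) gives $\dot p\,(\phi-p)\ge0$. Hence

$$
|\dot p|+\frac d{dr}|\phi-p|\le|\dot\phi|\qquad\text{a.e.}
$$

Indeed, where $\phi\ne p$ the left side equals $\operatorname{sgn}(\phi-p)\,\dot\phi$. Almost everywhere on $\{\phi=p\}$, both $\phi-p$ and $|\phi-p|$ have derivative zero. Integration gives

$$
V(w)+|\phi(t)-p(t)|\le\int_0^t|\dot\phi|+|\phi(0)-p(0)|. \tag{7}
$$

If $w=\theta w_1+(1-\theta)w_2$ with $0\le\theta\le1$, we may take $\phi=\theta p_{w_1}+(1-\theta)p_{w_2}$. Then $\phi(0)=p(0)$, and (7) yields

$$
V(w)+\big|\mathcal W[w](t)-\theta\mathcal W[w_1](t)-(1-\theta)\mathcal W[w_2](t)\big|\le\theta V(w_1)+(1-\theta)V(w_2).
$$

Thus both $V$ and $V+\mathcal W[\cdot](t)$ are convex on the absolutely continuous functions.

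Now choose smooth $v_n\to v$ and $k_n\to k$ uniformly, and put $\psi(\lambda)=\limsup_nV(v_n+\lambda k_n)$. This is finite for each $\lambda$. To see it, fix a smooth $\phi$ with $a<v+\lambda k-\phi<b$ on $[0,T]$. Then (7) applies to $v_n+\lambda k_n$ for large $n$ and gives $0\le\psi(\lambda)\le\int_0^t|\dot\phi|+b-a$.

Upper limits preserve convexity, and $\mathcal W$ is continuous by (4). So both $\psi(\lambda)$ and $\psi(\lambda)+\mathcal W[v+\lambda k](t)$ are convex in $\lambda$. ∎

## 4. The contraction estimate

For $\mu>0$ and a bounded function $g$ with values in $E$, $X$ or $\mathbb R$, put

$$
|g|_t=\sup_{0\le r\le t}e^{-\mu r}\|g(r)\|.
$$

For each $\mu$, $|\cdot|_T$ is an equivalent norm on $\mathcal C$. From (2), (4) and the growth bound on $f$, respectively, we get

$$
|Kg|_t\le\kappa_\mu|g|_t,\qquad
|\mathcal W[v]-\mathcal W[w]|_t\le2|v-w|_t,\qquad
|F[y]|_t\le M(1+|y|_t). \tag{8}
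$$

Here $Kg$ and $y$ are measured in $E$, while $g$ and $F[y]$ are measured in $X$. The constants are $M=M_0(1+|a|+|b|)$ and

$$
\kappa_\mu=c\int_0^Tr^{-\alpha}e^{-\mu r}\,dr,
$$

which tends to $0$ as $\mu\to\infty$. Both $K$ and $F$ are causal: the output on $[0,t]$ depends only on the input on $[0,t]$.

**Lemma 2.** *For every compact $Q\subset E$ there are $\delta,L,\mu>0$ such that*

$$
|F[y_1]-F[y_2]|_t\le L|y_1-y_2|_t,\qquad
|KF[y_1]-KF[y_2]|_t\le\tfrac12|y_1-y_2|_t \tag{9}
$$

*for all $t\in[0,T]$ and all $y_1,y_2\in\mathcal C$ with values in $Q_\delta=\{\eta:\operatorname{dist}(\eta,Q)\le\delta\}$.*

*Proof.* Cover $Q$ by finitely many open sets $U_i$ such that $f$ is Lipschitz on $U_i\times\mathbb R$. Choose $\delta$ so that every closed ball of radius $2\delta$ centred in $Q$ lies in some $U_i$. Two points of $Q_\delta$ then either lie in a common $U_i$ or are more than $\delta$ apart. Since $f$ is bounded on $Q_\delta\times[a,b]$, it is Lipschitz there, say with constant $\ell$.

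By (8), the first inequality holds for every $\mu$ with $L=\ell(1+2\|S\|_{E^*})$. For the second, choose $\mu$ with $\kappa_\mu L\le\frac12$. ∎

## 5. Proof of the theorem

Define $\Psi:\mathcal C\to\mathcal C$ by $\Psi(y)=y-KF[y]$. Mild solutions are exactly the solutions of $\Psi(y)=Ku$. Whenever (9) holds, so does

$$
|y_1-y_2|_t\le2\,|\Psi(y_1)-\Psi(y_2)|_t. \tag{10}
$$

### Part (a)

We show that $\Psi$ is bijective and that $\Psi^{-1}$ is locally Lipschitz with linear growth. Part (a) then follows with $G=\Psi^{-1}\circ K$.

**Step 1: uniqueness and growth.** If $\Psi(y_1)=\Psi(y_2)$ on $[0,t]$, then $y_1=y_2$ on $[0,t]$. This is (10), with $Q$ the union of the ranges of $y_1$ and $y_2$.

Next suppose that $\Psi(y)=x$ on $[0,t]$, where $x\in\mathcal C$. Choose $\mu$ with $\kappa_\mu M\le\frac12$. Then (8) gives $|y|_t\le|x|_t+\frac12(1+|y|_t)$, so

$$
\max_{[0,t]}\|y\|_E\le e^{\mu T}(1+2\|x\|_{\mathcal C}). \tag{11}
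$$

This $\mu$ is independent of $x$, $y$ and $t$.

**Step 2: local inversion.** Given $y\in\mathcal C$, apply Lemma 2 with $Q=y([0,T])$. Then (9) holds on the ball $B=\{w\in\mathcal C:|w-y|_T\le\rho\}$, where $\rho=\delta e^{-\mu T}$.

Let $|x-\Psi(y)|_T\le\rho/2$. The map $w\mapsto x+KF[w]$ is a $\frac12$-contraction on $B$ and moves the centre by at most $\rho/2$. It therefore maps $B$ into itself and has a fixed point, which means that $x\in\Psi(B)$. Thus the range of $\Psi$ is open, and $\Psi^{-1}$ is locally Lipschitz on it by (10).

**Step 3: surjectivity.** Fix $x\in\mathcal C$. Let $\tau$ be the supremum of all $t\in[0,T]$ for which some $y_t\in\mathcal C$ satisfies $\Psi(y_t)=x$ on $[0,t]$. The time $t=0$ qualifies, with $y_0=x$.

By Step 1 and causality, the functions $F[y_t]|_{[0,t]}$ for $t<\tau$ are restrictions of one bounded continuous function $g:[0,\tau)\to X$. Put $g=0$ on $[\tau,T]$ and $y=x+Kg\in\mathcal C$. For every $t<\tau$ we have $y=x+KF[y_t]=y_t$ on $[0,t]$. Hence $F[y]=g$ on $[0,\tau)$, and the residual

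$$
d=x-\Psi(y)=K(F[y]-g)
$$

vanishes on $[0,\tau]$. If $\tau=T$, we are done.

If $\tau<T$, the functions $d_\varepsilon(r)=d(\min\{r,\tau+\varepsilon\})$ tend to $0$ in $\mathcal C$ as $\varepsilon\downarrow0$. By Step 2, $\Psi(y)+d_\varepsilon$ lies in the range of $\Psi$ for small $\varepsilon>0$. But this function equals $x$ on $[0,\tau+\varepsilon]$, contradicting the definition of $\tau$.

### Part (b)

Fix $y\in\mathcal C$ and take $\mu$ as in Step 2. Let $\zeta\in\mathcal C$. By Lemma 1, and (5) applied to $f$, the quotients

$$
\frac{F[y+\lambda\zeta](t)-F[y](t)}{\lambda}
$$

converge to the right side of (6) for every $t$ as $\lambda\downarrow0$. By (9) they are uniformly bounded for small $\lambda$. Dominated convergence shows that

$$
F:\mathcal C\to L^m\text{ is directionally differentiable for all }1\le m<\infty. \tag{12}
$$

Taking $m>1/(1-\alpha)$, we see that $KF:\mathcal C\to\mathcal C$ has the directional derivative $KF'[y;\cdot]$. This derivative inherits the Lipschitz constant $\frac12$ from (9), on all of $\mathcal C$. For each $k\in\mathcal C$, the equation

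$$
\zeta=KF'[y;\zeta]+k \tag{13}
$$

therefore has a unique solution in $\mathcal C$, and $k\mapsto\zeta$ is $2$-Lipschitz for $|\cdot|_T$.

Equation (13) says that $\Psi(y+\lambda\zeta)=\Psi(y)+\lambda k+o(\lambda)$. Since $\Psi^{-1}$ is locally Lipschitz, it follows that

$$
\Psi^{-1}(\Psi(y)+\lambda k)=y+\lambda\zeta+o(\lambda). \tag{14}
$$

Now take $y=G(u)$ and $k=Kh$. Then (13) is the mild form of the linearised equation, and (14) gives $G'[u;h]=\zeta$. This is a Hadamard derivative because $G$ is locally Lipschitz. Its Lipschitz constant in $h$ is at most $2e^{\mu T}\|K\|_{\mathcal L(L^q,\mathcal C)}$, which depends on $u$ only through $y$.

### Part (c)

Write $G=K\circ H$, where $H(u)=F[G(u)]+u$. By (a), (8) and (9), the map $H:L^q\to L^s$ is locally Lipschitz with linear growth. Under the hypothesis of (b), it has the directional derivative $F'[y;\zeta]+h$, by (12) and (5). By (b) and (9), this derivative is Lipschitz in $h$, with a constant that depends on $u$ only through $y$. Composition with the bounded linear map $K:L^s\to Y_s$ transfers all these properties to $G:L^q\to Y_s$.

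Finally, any solution $y\in Y_s$ of (1) satisfies $y=K(F[y]+u)$ with $F[y]+u\in L^s$. If $s=q$, then $y\in\mathcal C$ and hence $y=G(u)$. If $s<q$, use (2) and Young's inequality: $K$ maps $L^{s_1}$ into $L^{s_2}(0,T;E)$ whenever $0\le1/s_1-1/s_2<1-\alpha$. Together with the growth bound on $f$, finitely many applications give $F[y]+u\in L^q$, and again $y=G(u)$. ∎

## 6. A by-product

The same argument gives a remainder estimate that is uniform in the direction, that is, Bouligand differentiability. This is not asserted in [15]. For a different parabolic equation with hysteresis, such a result is proved in [7]. For other recent work on derivatives of the stop, in the vector case, see [5].

**Corollary.** *In (b), suppose also that $K:L^q\to\mathcal C$ is compact. Then*

$$
\|G(u+h)-G(u)-G'[u;h]\|_{\mathcal C}=o(\|h\|_{L^q})\qquad(h\to0).
$$

*Under the hypotheses of (c), the same holds in $Y_s$.*

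*Proof.* Let $m<\infty$. By (12), (14) and (5), the locally Lipschitz map $\Phi=F\circ\Psi^{-1}:\mathcal C\to L^m$ is directionally differentiable. For small $\lambda$, its difference quotients at $Ku$ have a common Lipschitz constant on any given bounded set of directions. They therefore converge uniformly on the relatively compact set $\{Kh:\|h\|_{L^q}=1\}$. Now use $G(u)=K\Phi(Ku)+Ku$ with $m$ large. ∎

The compactness hypothesis holds in Münch's setting, where $Y_s$ embeds compactly in $\mathcal C$ for $s>1/(1-\alpha)$ by the standard embedding theorem recalled in [15, Section 2.2].
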